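\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ann}{Ann}

\title{General Yukawa couplings of smooth hypersurfaces of moderate degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A first-order deformation of a smooth hypersurface $X\subseteq\mP^{n+1}$ of degree $d$ defines a Yukawa coupling $H^{n,0}(X)\to H^{0,n}(X)$. For every smooth $X$, this map is expected to be an isomorphism when the deformation is general. Favale and Pirola proved it for plane curves. We prove it for all smooth hypersurfaces with $n$ large and $n+2\leq d\leq\frac{8}{7}(n+2)$, even if the deformation is confined to a prescribed subspace of exponentially large codimension. The main tool is a lower bound for the codimension of cones of nilpotent elements in the Jacobian ring.
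\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. A first-order deformation of $X$ has a Kodaira--Spencer class $\xi\in H^1(X,T_X)$, and the cup products
$$\xi\cdot\colon H^{n-i,i}(X)\longrightarrow H^{n-i-1,i+1}(X)$$
form the infinitesimal variation of Hodge structure (IVHS) in the direction $\xi$. Their composition is the \emph{Yukawa coupling}
\begin{equation}\label{eq:yukawa}
\xi^n\cdot\colon H^{n,0}(X)\longrightarrow H^{0,n}(X)\cong H^{n,0}(X)^*.
\end{equation}
It is an isomorphism exactly when $n$ derivatives in the direction $\xi$ carry every non-zero holomorphic $n$-form across the whole Hodge filtration.

Suppose from now on that $X\subseteq\mP^{n+1}$ is a smooth hypersurface of degree $d$. For the Fermat hypersurface, the map \eqref{eq:yukawa} is an isomorphism for general $\xi$. This follows from a theorem of Stanley \cite{Sta}, see also \cite[Proposition 4.2]{FP}. By semicontinuity the same holds for a general $X$. This argument gives no information on a \emph{given} hypersurface, and hence none on families contained in a special locus of the moduli space. Our aim is to obtain statements valid for every smooth $X$.

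To leave out degenerate cases we assume $n\geq2$ and $d\geq5$. Define integers $a,k,m$ by
\begin{equation}\label{eq:akm}
n+2+k=(a+1)d,\qquad 0\leq k<d,\qquad m=n-2a.
\end{equation}
Then $m\geq 2$, and the outermost non-zero Hodge summands of $H^n(X,\mC)$ are $H^{n-a,a}(X)$ and $H^{a,n-a}(X)$. The main case is $d\geq n+2$, where $a=0$, $m=n$ and $K_X=\mathcal{O}_X(k)$.

\begin{definition}\label{df:max}
We say that
\begin{enumerate}
\item a linear subspace $W\subseteq H^1(X,T_X)$ has \emph{maximal Yukawa variation} if
$$\xi^m\cdot\colon H^{n-a,a}(X)\longrightarrow H^{a,n-a}(X)$$
is an isomorphism for some $\xi\in W$, and hence for a general one;
\item the hypersurface $X$ has \emph{maximal Yukawa variation} if the whole space $H^1(X,T_X)$ does.
\end{enumerate}
\end{definition}

For $d\geq n+2$, the second notion is the \emph{$I$-maximal variation} introduced by Favale and Pirola \cite{FP}. They observe that it holds whenever the Jacobian ring of $X$ has the strong Lefschetz property \cite[Lemma 2.8]{FP}. All Jacobian rings of smooth hypersurfaces are conjectured to have that property (see for instance \cite[Conjecture 2.5]{Wan}), so one expects the following.

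\begin{conjecture}\label{conj}
Every smooth hypersurface has maximal Yukawa variation.
\end{conjecture}

The corresponding statement for plane curves is the main theorem of \cite{FP}, and Gonz\'alez-Alonso and Torelli \cite{GT} proved it for ample curves in $\mP^1\times\mP^1$. For curves the coupling is linear in $\xi$, whereas \eqref{eq:yukawa} has degree $n$. For $n\geq 2$ the conjecture is immediate in the Calabi--Yau case $d=n+2$, but we know of no earlier unconditional proof for any pair $(n,d)$ with $d>n+2$. The non-degeneracy of \eqref{eq:yukawa} is also discussed in the preprint \cite{Nis}, by way of the strong Lefschetz property. That property is known for all smooth cubic threefolds \cite{BFP}, but remains open in general. For arbitrary smooth hypersurfaces, Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN} recently obtained the weak Lefschetz property in degrees up to $\frac{3d}{2}-2$. The Yukawa coupling, however, involves the Jacobian ring up to degree about $nd$.

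We prove Conjecture \ref{conj} in a range of degrees that grows linearly with the dimension, without assuming any Lefschetz property. Throughout, $\log$ is the natural logarithm.

\begin{theorem}[Theorem \ref{thm:final}]\label{thm:main}
Let $X\subseteq\mP^{n+1}$ be any smooth hypersurface of degree $d$, and let $k$ be as in \eqref{eq:akm}. Assume that
$$k\leq d/8\qquad\text{and}\qquad d\geq 200\left(\log(n+2)\right)^2.$$
Then every linear subspace $W\subseteq H^1(X,T_X)$ of codimension at most $\exp(d/3)$ has maximal Yukawa variation.

In particular, if $n\geq 20000$ and $n+2\leq d\leq\frac87(n+2)$, then for every smooth $X$ the map \eqref{eq:yukawa} is an isomorphism for general $\xi$.
\end{theorem}

The theorem applies at every point of any family whose Kodaira--Spencer map has corank at most $\exp(d/3)$. It is deduced from an explicit inequality between binomial coefficients (Corollary \ref{cor:criterion}). We also settle the case $d=n+3$ in every dimension (Proposition \ref{prop:k1}).

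The proof starts from an observation used for curves in \cite[Lemma 2.4]{FP} and \cite[Lemma 3.5]{GT}: an element $\alpha$ of the kernel of a general coupling satisfies an additional equation, quadratic in $\alpha$. If the theorem failed, this would give a fixed $\alpha\neq0$ for which the cone of forms $\tau$ with $\alpha^2\tau^{m-1}=0$ in the Jacobian ring has small codimension. Bounding this codimension from below is our main task.

To do so we trade the factors $\tau$ for forms of much lower degree, until the resulting equation is visibly impossible. Trading one factor at a time, as in Weyl differencing \cite{Bir}, may double the codimension at each step, and a loss of $2^m$ is too large. Using a lemma on the kernels of powers of a general form, we trade blocks of factors whose sizes grow geometrically. Only $O(\log m)$ steps are then needed.

We do not prove Conjecture \ref{conj} in full. The method needs $h^{n-a,a}(X)$ to be much smaller than $h^1(X,T_X)$, and it gives nothing when $n$ is fixed and $d$ is large (Remark \ref{rmk:limits}).

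Section \ref{sect:jac} contains the algebraic results on Jacobian rings. In Section \ref{sect:ivhs} we translate the problem into these rings and show that a failure of maximal variation produces a cone of small codimension (Theorem \ref{thm:upper}). In Section \ref{sect:main} we prove the opposite bound (Theorem \ref{thm:lower}) and compare the two.

\section{Jacobian rings and annihilators}\label{sect:jac}

\subsection{Duality}

Set $N=n+2$ and $S=\mC[x_1,\ldots,x_N]$, and let $F\in S_d$ be an equation of $X$. Since $X$ is smooth, the partial derivatives of $F$ form a regular sequence of forms of degree $d-1$. Let $J$ be the ideal that they generate and $R=S/J$ the Jacobian ring. All elements of $R$ below are homogeneous, and the product of an element of $R$ with a polynomial is taken in $R$.

Put $\sigma=N(d-2)$. By Macaulay's theorem (see \cite[Chapter 6]{Voi}), $R_i=0$ for $i>\sigma$, there is an isomorphism $\tr\colon R_\sigma\to\mC$, and the pairings
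$$R_i\times R_{\sigma-i}\longrightarrow\mC,\qquad(\beta,\gamma)\longmapsto\tr(\beta\gamma)$$
are perfect. We will often use this in the form
\begin{equation}\label{eq:duality}
\beta S_i=0\quad\text{and}\quad\deg\beta+i\leq\sigma\qquad\Longrightarrow\qquad\beta=0.
\end{equation}
More generally, the quotient of $S$ by a regular sequence of forms of degrees $d_1,\ldots,d_N$ vanishes in degrees greater than $\sum(d_i-1)$.

\subsection{Elements with a large annihilator}

An element of $R$ that is killed by most forms of some low degree must itself have high degree. Arguments of this kind are familiar from the study of Noether--Lefschetz loci, see for example \cite{Otw}.

\begin{lemma}\label{lem:degree}
Let $\beta\in R$ be non-zero, and let $b\geq1$ and $0\leq\nu<N$ be integers. If
$$\dim(\beta S_b)<\binom{b+\nu}{\nu},$$
then $\deg\beta\geq(N-\nu)(d-1-b)$.
\end{lemma}

\begin{proof}
Let $\Ann(\beta)\subseteq S$ be the annihilator of $\beta$, and put $K=\Ann(\beta)_b$. The codimension of $K$ in $S_b$ is $\dim(\beta S_b)$.

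We claim that the zero locus of $K$ in $\mC^N$ has dimension at most $\nu$. Otherwise, some $\nu+1$ coordinates are algebraically independent on one of its components. The forms of degree $b$ in these coordinates then give a space of dimension $\binom{b+\nu}{\nu}$ that meets $K$ only in $0$, against the hypothesis.

Hence $N-\nu$ general elements of $K$ form a regular sequence. The partial derivatives of $F$ vanish simultaneously only at the origin, so $\nu$ general linear combinations of them complete it to a regular sequence of length $N$. This sequence lies in $\Ann(\beta)$. By duality, $S/\Ann(\beta)$ is non-zero in degree $\sigma-\deg\beta$. Therefore
$$N(d-2)-\deg\beta\leq(N-\nu)(b-1)+\nu(d-2),$$
which is the stated inequality.
\end{proof}

\subsection{The cones $D_e(q,p)$}

\begin{definition}\label{df:D}
For $q\in R$ and integers $e,p\geq1$, we set
$$D_e(q,p)=\left\{\tau\in S_e\mid q\tau^p=0\text{ in }R\right\}.$$
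This is a closed cone in $S_e$. Its codimension is the smallest codimension in $S_e$ of one of its irreducible components.
\end{definition}

When the degree of $q\tau^p$ is far from $\sigma$, Lemma \ref{lem:degree} already shows that this cone is small.

\begin{proposition}\label{prop:low}
Let $q\in R$ be non-zero, and let $b,p\geq1$ and $0\leq\nu<N$. If $\deg q+pb\leq(N-\nu)(d-1-b)$, then
$$\codim D_b(q,p)\geq\binom{b+\nu}{\nu}.$$
\end{proposition}

\begin{proof}
Let $Z$ be an irreducible component of $D_b(q,p)$, with its reduced structure. Let $i$ be the largest integer such that $qu^i$ does not vanish identically for $u\in Z$. Since $q\neq0$, we have $0\leq i<p$. Choose a smooth point $u\in Z$ with $\beta:=qu^i\neq0$.

Differentiating the equation $qu^{i+1}=0$ along $Z$ gives $\beta v=0$ for all $v\in T_uZ$. Thus $\dim(\beta S_b)\leq\codim Z$. On the other hand $\deg\beta<(N-\nu)(d-1-b)$, so $\dim(\beta S_b)\geq\binom{b+\nu}{\nu}$ by Lemma \ref{lem:degree}.
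\end{proof}

The next lemma replaces $j$ of the factors $\tau$ by a new variable. The number of conditions imposed is only linear in $j$.

\begin{lemma}\label{lem:contact}
Let $Z\subseteq D_e(q,p)$ be an irreducible subvariety of codimension $c$ in $S_e$, let $\tau$ be a smooth point of $Z$, and let $1\leq j\leq p$. Then there is a cone $V_\tau\subseteq S_e$, defined by $jc$ homogeneous equations of positive degree, such that
$$q\tau^{p-j}v^j=0\qquad\text{for all }v\in V_\tau.$$
\end{lemma}

\begin{proof}
Let $\phi_1,\ldots,\phi_c$ generate the ideal of $Z$ in the local ring of $S_e$ at $\tau$. Define $V_\tau$ by the conditions
$$\phi_i(\tau+tv)\equiv0\pmod{t^{j+1}},\qquad i=1,\ldots,c.$$
The constant terms vanish, and the coefficient of $t^l$ is homogeneous of degree $l$ in $v$. So these are $jc$ equations of the required kind.

The coordinates of the polynomial map $\tau'\mapsto q\tau'^p$ vanish on $Z$, and hence lie in $(\phi_1,\ldots,\phi_c)$. For $v\in V_\tau$ it follows that $q(\tau+tv)^p\equiv0\pmod{t^{j+1}}$. The coefficient of $t^j$ in this expression is $\binom pj q\tau^{p-j}v^j$.
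\end{proof}

\subsection{Kernels of powers of a general form}

We will apply Lemma \ref{lem:contact} to products $v=gu$ with $g$ general. The following lemma removes $g$ from the resulting equation, at the price of squaring the other factor.

\begin{lemma}\label{lem:square}
Let $\beta\in R$, and let $i,h,j\geq1$ satisfy
$$\deg\beta+2i+(2j-1)h\leq\sigma.$$
Then a general $g\in S_h$ has the following property: every $\gamma\in S_i$ with $\beta g^j\gamma=0$ satisfies $\beta\gamma^2=0$.
\end{lemma}

\begin{proof}
Put $K_g=\{\gamma\in S_i\mid\beta g^j\gamma=0\}$. These spaces form a vector bundle over the dense open subset of $S_h$ where their dimension is minimal. Take $g$ in this subset, $\gamma\in K_g$, and any $y\in S_h$. For small $t\in\mC$ we can choose $\gamma(t)\in K_{g+ty}$, depending continuously on $t$, with $\gamma(0)=\gamma$.

The element $\beta\gamma\gamma(t)$ is killed both by $g^j$ and by $(g+ty)^j$. By the binomial formula,
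$$(ty)^{2j-1}=\bigl((g+ty)-g\bigr)^{2j-1}$$
lies in the ideal generated by these two forms. Hence $\beta\gamma\gamma(t)y^{2j-1}=0$ for $t\neq0$. Letting $t\to0$ gives $\beta\gamma^2y^{2j-1}=0$.

This holds for every $y\in S_h$, and by polarization the powers $y^{2j-1}$ span $S_{(2j-1)h}$. We conclude by \eqref{eq:duality}.
\end{proof}

\section{IVHS of hypersurfaces with Jacobian rings}\label{sect:ivhs}

We recall the description of the IVHS of $X$ due to Griffiths and Carlson--Griffiths (\cite{Gri}, \cite{CG}, see \cite[Chapter 6]{Voi}). Since $n\geq2$ and $d\geq5$, the Kodaira--Spencer map induces an isomorphism $R_d\cong H^1(X,T_X)$. Residues give isomorphisms
$$R_{(i+1)d-N}\cong H^{n-i,i}_{\mathrm{prim}}(X).$$
Under them, the cup product with the class of $\tau\in S_d$ is multiplication by $\tau$, up to a non-zero constant.

From \eqref{eq:akm} we get
\begin{equation}\label{eq:sigma}
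\sigma=2k+md.
\end{equation}
As $m>0$, the summands $H^{n-a,a}(X)$ and $H^{a,n-a}(X)$ are primitive. The map in Definition \ref{df:max} is therefore identified with
$$\tau^m\cdot\colon R_k\longrightarrow R_{\sigma-k}\cong R_k^*,$$
that is, with the symmetric bilinear form
$$Q_\tau(\alpha,\alpha')=\tr(\tau^m\alpha\alpha')$$
on $R_k$. We identify a subspace $W\subseteq H^1(X,T_X)$ with its preimage in $S_d$, which has the same codimension.

The following is a form of Bertini's theorem. Its analogue for curves is \cite[Lemma 2.4]{FP} and \cite[Lemma 3.5]{GT}, and the proof is the same.

\begin{lemma}\label{lem:alpha2}
Let $W\subseteq S_d$ be a linear subspace, and let $\tau\in W$ be a point where the rank of $Q_\tau$ attains its maximum on $W$. Then every $\alpha\in\ker Q_\tau$ satisfies
$$\tr(\alpha^2\tau^{m-1}v)=0\qquad\text{for all }v\in W.$$
\end{lemma}

\begin{proof}
The rank of $Q_{\tau+tv}$ is constant for small $t$. So there is a holomorphic family $\alpha(t)\in\ker Q_{\tau+tv}$ with $\alpha(0)=\alpha$. Differentiating $Q_{\tau+tv}(\alpha(t),\alpha)=0$ at $t=0$ yields
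$$m\tr(\alpha^2\tau^{m-1}v)+Q_\tau(\alpha'(0),\alpha)=0.$$
The second term vanishes because $\alpha\in\ker Q_\tau$.
\end{proof}

When $K_X=\mathcal{O}_X(1)$, iterating this differentiation is enough to prove the conjecture. The iteration is a version of the Gordan--Noether identity, in the spirit of \cite{BFP}. It will not be used afterwards.

\begin{proposition}\label{prop:k1}
Every smooth hypersurface $X\subseteq\mP^{n+1}$ of degree $n+3$ has maximal Yukawa variation.
\end{proposition}

\begin{proof}
Here $k=1$ and $m=n$. Over the open subset of $S_d$ where $Q_\tau$ has maximal rank, the kernels form a vector bundle. We claim that, for $1\leq i\leq n+1$, any local sections $\alpha_1,\ldots,\alpha_i$ of this bundle satisfy
$$\tau^{n+1-i}\alpha_1\cdots\alpha_i=0.$$
For $i=1$ this is the definition. Assume it for some $i\leq n$, differentiate in a direction $v\in S_d$, and multiply by a further section $\alpha_{i+1}$. Each term containing the derivative of a section also contains $\tau^{n+1-i}$ and $i$ undifferentiated sections, so it vanishes. What remains is
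$$\tau^{n-i}\alpha_1\cdots\alpha_{i+1}v=0\qquad\text{for all }v\in S_d.$$
This product has degree at most $nd+2=\sigma$, so \eqref{eq:duality} gives the claim for $i+1$.

In particular, a linear form $\alpha$ in the kernel of a general $Q_\tau$ satisfies $\alpha^{n+1}\in J$. Since $J$ is generated in degree $n+2$, this forces $\alpha=0$.
\end{proof}

In general we use Lemma \ref{lem:alpha2} through a count of dimensions.

\begin{theorem}\label{thm:upper}
Assume that $2k<d-1$, and that a subspace $W\subseteq H^1(X,T_X)$ of codimension $w$ does not have maximal Yukawa variation. Then there is a non-zero $q\in R_{2k}$ with
$$\codim D_d(q,m-1)<\dim S_k+2w.$$
\end{theorem}

\begin{proof}
Since $2k<d-1$, we have $R_k=S_k$ and $R_{2k}=S_{2k}$. Consider the closed set
$$I=\left\{(\tau,[\alpha])\in W\times\mP(S_k)\ \middle|\ \tr(\alpha^2\tau^{m-1}v)=0\text{ for all }v\in W\right\}.$$
By hypothesis $Q_\tau$ is degenerate for every $\tau\in W$. By Lemma \ref{lem:alpha2}, the projection $I\to W$ is dominant, so $\dim I\geq\dim W$. Hence the fibre $Y\subseteq W$ of $I$ over some point $[\alpha]$ satisfies
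$$\dim Y\geq\dim W-(\dim S_k-1).$$
Set $q=\alpha^2$, which is non-zero in $R_{2k}=S_{2k}$.

The set $Y$ is a closed cone. For $\tau\in Y$, the element $q\tau^{m-1}\in R_{\sigma-d}$ lies in the orthogonal complement of the image of $W$ in $R_d$. This complement has dimension $w$. So $Y\cap D_d(q,m-1)$ is cut out in $Y$ by $w$ homogeneous equations of degree $m-1\geq 1$, and
$$\dim D_d(q,m-1)\geq\dim Y-w\geq\dim S_d-2w-\dim S_k+1.\qedhere$$
\end{proof}

\section{Hypersurfaces with $k\leq d/8$}\label{sect:main}

In this section we assume $d\geq6$ and $k\leq d/8$, and we fix
\begin{equation}\label{eq:bnu}
b=\left\lfloor\frac{d-1}{5}\right\rfloor,\qquad\nu=\left\lfloor\frac N2\right\rfloor,\qquad M=\binom{b+\nu}{\nu}.
\end{equation}
Then $1\leq b\leq d/5$. Moreover $N-\nu\geq N/2$ and $d-1-b\geq4b$. Proposition \ref{prop:low} therefore gives
\begin{equation}\label{eq:low}
q\neq0\quad\text{and}\quad\deg q+pb\leq2Nb\qquad\Longrightarrow\qquad\codim D_b(q,p)\geq M.
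\end{equation}
Since $d\leq5(b+1)\leq10b$, we have $k\leq3b$. Together with $m\leq N-2$, this gives
\begin{equation}\label{eq:budget}
2k+2(m-1)b\leq2Nb.
\end{equation}

The equation $q\tau^{m-1}=0$ of Theorem \ref{thm:upper} has degree $\sigma-d$, which is far too high for Proposition \ref{prop:low}. The next result lowers this degree by exchanging $\tau^j$ for $u^{2j}$, with $u$ of degree $b$. The further the equation already is from degree $\sigma$, the larger $j$ may be.

\begin{proposition}\label{prop:exchange}
Let $q\in R$ be non-zero and $p\geq1$. Put
$$c=\codim D_d(q,p),\qquad r=\sigma-\deg q-pd.$$
Let $j$ be an integer with $1\leq j\leq p$ such that
\begin{equation}\label{eq:conditions}
(j-1)d+b\leq r,\qquad\deg q+2jb\leq2Nb,\qquad jc<M.
\end{equation}
Then $j<p$, and there is a form $u\in S_b$ such that
$$qu^{2j}\neq0\qquad\text{and}\qquad\codim D_d\bigl(qu^{2j},p-j\bigr)\leq(j+1)c.$$
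\end{proposition}

\begin{proof}
Let $Z$ be an irreducible component of $D_d(q,p)$ of codimension $c$, and consider the closed set
$$I=\left\{(\tau,u)\in Z\times S_b\ \middle|\ q\tau^{p-j}u^{2j}=0\right\}.$$

We first show that the fibre of $I$ over any smooth point $\tau\in Z$ has codimension at most $jc$ in $S_b$. Put $\beta=q\tau^{p-j}$, $i=jb$ and $h=d-b$. The first condition in \eqref{eq:conditions} gives
$$\deg\beta+2i+(2j-1)h=\deg q+pd+(j-1)d+b\leq\sigma.$$
So we can choose $g\in S_{d-b}$ as in Lemma \ref{lem:square}. Let $V_\tau\subseteq S_d$ be the cone of Lemma \ref{lem:contact}, and put
$$U=\{u\in S_b\mid gu\in V_\tau\}.$$
This set contains $0$ and is defined by $jc$ equations, so it has codimension at most $jc$. For $u\in U$ we have $\beta g^ju^j=0$. Lemma \ref{lem:square}, applied to $\gamma=u^j$, gives $\beta u^{2j}=0$. Thus $U$ is contained in the fibre of $I$ over $\tau$, as required.

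It follows that $I$ has an irreducible component $I_0$ with
$$\dim I_0\geq\dim Z+\dim S_b-jc.$$
The fibres of $I_0\to S_b$ have dimension at most $\dim Z$. Hence the image of this map has codimension at most $jc<M$. By \eqref{eq:low} and the second condition in \eqref{eq:conditions}, the closed set $D_b(q,2j)$ has codimension at least $M$. So the image contains a point $u$ with $qu^{2j}\neq0$.

If $j=p$, this contradicts the definition of $I$. Hence $j<p$. The fibre of $I_0$ over $u$ is non-empty, so its dimension is at least
$$\dim I_0-\dim S_b\geq\dim S_d-(j+1)c.$$
This fibre is contained in $D_d(qu^{2j},p-j)$, which finishes the proof.
\end{proof}

Iterating the exchange gives the lower bound that we need.

\begin{theorem}\label{thm:lower}
For every non-zero $q\in R_{2k}$,
$$\codim D_d(q,m-1)\geq\frac{M}{m^{1+2\log_2m}}.$$
\end{theorem}

\begin{proof}
Put $c=\codim D_d(q,m-1)$, and suppose that $c\,m^{1+2\log_2m}<M$. For every $t\geq0$ we will construct a non-zero $q_t\in R$ and an integer $p_t\geq1$, with $p_0>p_1>p_2>\cdots$. This is absurd, and so proves the theorem.

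Write $r_t=\sigma-\deg q_t-p_td$ and $c_t=\codim D_d(q_t,p_t)$. The construction will preserve the properties
\begin{equation}\label{eq:invariants}
\deg q_t=2k+2(m-1-p_t)b,\qquad c_t\leq m^tc,\qquad r_t\geq\left(\tfrac{37}{25}\right)^td.
\end{equation}
We start with $q_0=q$ and $p_0=m-1$. Then $r_0=d$ by \eqref{eq:sigma}, so \eqref{eq:invariants} holds for $t=0$.

Suppose that $q_t$ and $p_t$ have been constructed. We have $r_t\leq\sigma-2k=md$, and $(37/25)^2>2$. The last property in \eqref{eq:invariants} thus implies $t\leq2\log_2m$. Set
$$j=\min\left\{p_t,\ \left\lfloor\frac{r_t-b}{d}\right\rfloor+1\right\},$$
so that $1\leq j\leq p_t\leq m-1$. We check the three conditions \eqref{eq:conditions} for $q_t$, $p_t$ and $j$.
\begin{enumerate}
\item The inequality $(j-1)d+b\leq r_t$ holds by the choice of $j$.
\item By \eqref{eq:budget}, $\deg q_t+2jb\leq2k+2(m-1)b\leq2Nb$.
\item We have $jc_t\leq m^{t+1}c\leq m^{1+2\log_2m}c<M$.
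\end{enumerate}
So Proposition \ref{prop:exchange} applies. It shows that $j<p_t$ and provides a form $u\in S_b$. We put
$$q_{t+1}=q_tu^{2j}\neq0,\qquad p_{t+1}=p_t-j\geq1.$$
The first property in \eqref{eq:invariants} is clear for $t+1$. The second follows from $c_{t+1}\leq(j+1)c_t\leq mc_t$.

For the third, note that $j<p_t$ forces $j=\lfloor(r_t-b)/d\rfloor+1$. Since $b\leq d/5\leq r_t/5$, we get
$$j>\frac{r_t-b}{d}\geq\frac{4r_t}{5d}.$$
Consequently
$$r_{t+1}=r_t+j(d-2b)\geq r_t+\frac{4r_t}{5d}\cdot\frac{3d}{5}=\frac{37}{25}\,r_t.$$
This completes the construction.
\end{proof}

Since $k\leq d/8$ implies $2k<d-1$, Theorems \ref{thm:upper} and \ref{thm:lower} together give the following criterion.

\begin{corollary}\label{cor:criterion}
Let $X\subseteq\mP^{n+1}$ be a smooth hypersurface of degree $d\geq6$ with $k\leq d/8$. If $w\geq0$ satisfies
\begin{equation}\label{eq:criterion}
\left(\binom{n+1+k}{k}+2w\right)m^{1+2\log_2m}\leq\binom{\lfloor(d-1)/5\rfloor+\lfloor(n+2)/2\rfloor}{\lfloor(n+2)/2\rfloor},
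\end{equation}
then every subspace of $H^1(X,T_X)$ of codimension $w$ has maximal Yukawa variation. \qed
\end{corollary}

It remains to estimate the two sides of \eqref{eq:criterion}.

\begin{theorem}\label{thm:final}
Let $X\subseteq\mP^{n+1}$ be a smooth hypersurface of degree $d$, with $k\leq d/8$ and $d\geq200(\log(n+2))^2$. Then every subspace of $H^1(X,T_X)$ of codimension $w\leq\exp(d/3)$ has maximal Yukawa variation. The hypotheses hold whenever $n\geq20000$ and $n+2\leq d\leq\frac87(n+2)$.
\end{theorem}

\begin{proof}
Put $L=\log N$. Since $N+k$ is a positive multiple of $d$, we have $N\geq7d/8$. Hence $N\geq175L^2\geq175(\log4)^2>300$, and in particular $L>5$.

Consider the function
$$\Phi(x,y)=(x+y)\log(x+y)-x\log x-y\log y\qquad(x,y\geq0).$$
It is homogeneous of degree one and non-decreasing in each variable. For non-negative integers $x,y$ we have the standard bounds
$$\frac{\exp\Phi(x,y)}{x+y+1}\leq\binom{x+y}{x}\leq\exp\Phi(x,y).$$

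We first bound the left-hand side of \eqref{eq:criterion}. Set $E=\exp\Phi(d/8,N)$, so that $\binom{n+1+k}{k}\leq E$. Also $w\leq E$, because
$$\Phi(d/8,N)\geq d\,\Phi(1/8,7/8)\qquad\text{and}\qquad\Phi(1/8,7/8)=0.3767\ldots>1/3.$$
As $m\leq N$, the left-hand side of \eqref{eq:criterion} is at most
\begin{equation}\label{eq:lhs}
3E\,N^{1+2\log_2N}.
\end{equation}

For the right-hand side, we have $b+1\geq d/5$ and $\nu+1\geq N/2$. Moreover $b+\nu+3\leq\frac{8}{35}N+\frac12N+3\leq N$. Thus
$$M\geq\frac{1}{N^2}\binom{b+\nu+2}{b+1}\geq\frac{\exp\Phi(d/5,N/2)}{N^3}=\frac{E\exp\bigl(d\,\psi(N/d)\bigr)}{N^3},$$
where $\psi(x)=\Phi(1/5,x/2)-\Phi(1/8,x)$. For $x\geq7/8$,
$$\psi'(x)=\frac12\log\left(1+\frac{2}{5x}\right)-\log\left(1+\frac{1}{8x}\right)>0,$$
because $(1+\frac1{8x})^2<1+\frac2{5x}$ in this range. Furthermore
$$\psi(7/8)=0.3965\ldots-0.3767\ldots>0.019.$$
It follows that
\begin{equation}\label{eq:rhs}
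M\geq E\exp(0.019\,d)/N^3.
\end{equation}

By \eqref{eq:lhs} and \eqref{eq:rhs}, the inequality \eqref{eq:criterion} holds as soon as
$$0.019\,d\geq\log3+4L+\frac{2}{\log2}L^2.$$
The left-hand side is at least $3.8L^2$, and the right-hand side is at most $1.1+4L+2.9L^2$. Since $0.9L^2\geq4L+1.1$ for $L\geq5$, Corollary \ref{cor:criterion} applies.

Finally, let $n\geq20000$ and $N\leq d\leq8N/7$. Then $k=d-N\leq d/8$. The function $x/(\log x)^2$ is increasing for $x\geq20000$ and exceeds $200$ at $x=20000$, so $d\geq N\geq200L^2$.
\end{proof}

\begin{remark}\label{rmk:limits}
The algebraic arguments use only that $J$ is generated by a regular sequence of $N$ forms of degree $d-1$. Under the numerical hypotheses of Theorem \ref{thm:final}, they show that $\tau^m\cdot\colon R_k\to R_{\sigma-k}$ is bijective for general $\tau\in S_d$, in every such complete intersection $R$.

The constants have not been optimized, but the method has a limit. Proposition \ref{prop:exchange} lowers the degree of the equation only if $2b<d$. The comparison with Theorem \ref{thm:upper} needs $\dim S_b>\dim S_k$, that is, $b>k$. For hypersurfaces of general type, these two conditions force $d<2(n+2)$. Larger degrees require a different argument.
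\end{remark}

\end{document}
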